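\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{Geodesic cycles on planar graphs and soficity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ishikura's theorem that a locally finite Borel graph with planar components generates a sofic equivalence relation for every invariant probability measure. Consequently, unimodular random planar graphs are sofic. We fill in the short geodesic cycles of the graph, cut the resulting complex until each edge lies in at most two cells, and collapse it after removing a sparse set of cells. The only result on soficity that we use is the case of trees.
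\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Sofic groups go back to Gromov \cite{G} and Weiss \cite{W}. In the same spirit, a unimodular random rooted graph is called \textit{sofic} when it is a Benjamini--Schramm limit of uniformly rooted finite graphs. Aldous and Lyons \cite{AL} asked whether this is always the case. The answer is negative in general \cite{BCLV,BCV}, but Ishikura proved that it is positive for planar graphs. The purpose of this paper is to give a short proof of that result.

\begin{thm}[{\cite[Theorem 1.1]{I}}]\label{thm1}
All unimodular random planar graphs are sofic.
\end{thm}

As in \cite{I}, it is deduced from a statement about equivalence relations. Call a Borel graph $G$ \textit{planar} if each of its components is planar, and write $\cR_G$ for its connectedness relation. We abbreviate probability-measure-preserving to \textit{pmp}.

\begin{thm}[{\cite[Theorem 1.2]{I}}]\label{thm2}
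If $G$ is a locally finite planar Borel graph on a standard probability space $(X,\mu)$ and $\cR_G$ is pmp, then $\cR_G$ is $\mu$-sofic in the sense of Elek--Lippner.
\end{thm}

\subsection{On treeability}
An equivalence relation is \textit{treeable} if it is generated by an acyclic Borel graph, and treeable pmp relations are sofic \cite{EL}. Earlier results on planar graphs were obtained by proving treeability, in some cases after adding randomness. This was done for simply connected maps by Angel--Hutchcroft--Nachmias--Ray \cite{AHNR}, for one-ended graphs by Tim\'ar \cite{T}, for graphs with a Borel $2$-basis by Conley--Gaboriau--Marks--Tucker-Drob \cite{CGMT}, and for accessible graphs by Jard\'on-S\'anchez \cite{J}.

Ishikura's idea for the general case is to fill in a nested family of short curves and to pass to the associated covering, which is treeable and agrees with the graph up to a given scale. The proof in \cite{I} reduces to $3$-connected graphs by the Tutte decomposition, chooses rotation systems measurably, and thickens the graph to a triangulated surface. It then takes the curves from the Dicks--Dunwoody theory of cuts, shows that the coverings are planar, and applies the treeability theorems of \cite{CGMT,J}.

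We keep the idea of filling in short curves, one scale at a time, but need none of these steps. The main saving comes from allowing a sparse set of the short curves to stay open.

\subsection{Proof strategy}
A \textit{rerouting} of a Borel graph replaces every edge by a path with the same endpoints, in a Borel way. It \textit{kills} a closed path if the rerouted path reduces to a point by cancelling backtracks. For example, rerouting along a spanning tree kills every closed path. The following substitute for a spanning tree is our main technical result. It involves no measure.

\begin{thm}\label{thm3}
Let $G$ be a planar Borel graph of bounded degree and let $L\geq 1$. There is a sequence of reroutings of $G$ such that each closed path of length at most $L$ is killed by all but finitely many of them.
\end{thm}

Theorem \ref{thm2} follows from this and the case of trees in a few lines. The proof of Theorem \ref{thm3} has three steps.
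\begin{enumerate}
\item Perturb the edge lengths so that short geodesics are unique. The short geodesic cycles, which we call cells, generate all short closed paths, and any two of them meet in a connected set. By planarity, if three cells share an edge, then one of them separates the other two.
\item Color the cells with finitely many colors, and cut the graph along them one color at a time. Afterwards each edge lies in at most two cells. Reroutings of the cut graph can be glued back.
\item When each edge lies in at most two cells, remove a sparse net of cells and collapse all the others, starting from the holes.
\end{enumerate}

Each step has precedents. Geodesic cycles and unique shortest paths are standard tools for minimum cycle bases, due to Horton \cite{Ho} and, for the non-crossing property in the plane, to Hartvigsen--Mardon \cite{HM}. See \cite{Ha} for nested generating cycles in infinite planar graphs. Step (ii) is an elementary replacement for the Borel tree decompositions of \cite{J,I}. Step (iii) is the classical retraction of a punctured surface onto a graph. It uses a forest in the dual graph, as in \cite{CGMT}, but the punctures let us use trees of bounded height instead of one-ended trees.

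\subsection{Related questions}
Sol\'e-Pi \cite{S} proved soficity for one-ended unimodular random graphs that exclude a finite minor, and Xiang and Zou \cite{XZ} removed the assumption on ends. The latter work takes Theorem \ref{thm2} as an input and includes a proof of it in its Appendix B. We have not seen that appendix, so the comparison above is with \cite{I} only. Our argument does not decide whether $\cR_G$ in Theorem \ref{thm2} is treeable on a conull set, which is asked in \cite[Question 1]{J}.

\subsection{Organization of the paper}
Section \ref{sec2} collects the definitions and the results that we quote. Step (i) is carried out in Section \ref{sec3}, and steps (ii) and (iii) in Section \ref{sec4}. The three theorems are proved in Section \ref{sec5}.

\section*{Notations and terminology}
Graphs are simple and locally finite, and $VG$ and $EG$ denote the vertex and edge sets of $G$. For a subgraph $D$, we write $G-D$ for the graph obtained by deleting the vertices of $D$. A \textit{path} may repeat vertices and edges, and its \textit{length} is its number of steps. A \textit{cycle} is a finite connected $2$-regular subgraph.

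We denote by $\Pi(G)$ the groupoid of paths in $G$ modulo cancellation of backtracks $ee^{-1}$. Products are read from left to right, and group actions are on the right.

\section{Preliminaries}\label{sec2}

\subsection{Sofic equivalence relations}

Let $s=(s_1,\dots,s_d)$ be a tuple of measure-preserving Borel bijections of $(X,\mu)$, and let $\lambda$ be a Borel labeling of $X$ by a finite set. The \textit{$r$-type} of $x\in X$ records, for every word $w$ of length at most $r$ in $d$ letters and their inverses, the label $\lambda(x\cdot w(s))$ and whether $x\cdot w(s)=x$. This applies in particular to permutations of a labeled finite set with the uniform measure.

\begin{dfn}
The tuple $s$ is \textit{sofic} if for all $\lambda$, $r$ and $\varepsilon>0$, there are $d$ permutations of a labeled finite set whose distribution of $r$-types is within $\varepsilon$ of that of $(s,\lambda)$ in total variation. A pmp equivalence relation is \textit{$\mu$-sofic} if it is generated by a sequence $s_1,s_2,\dots$ such that $(s_1,\dots,s_d)$ is sofic for every $d$.
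\end{dfn}

This is the definition of \cite{EL}, with types in place of labeled balls. It is equivalent to the formulation by partial bijections used in \cite{I}; see \cite{C}. Elek and Lippner show that soficity does not depend on the generating sequence and that treeable relations are sofic. We use these two facts in the following form.

\begin{thm}[{\cite[Theorems 1 and 4]{EL}}]\label{thmEL}
Every finite tuple of Borel bijections whose graphs lie in a treeable pmp equivalence relation is sofic.
\end{thm}

\subsection{Borel complexes}

By \cite[Section 4]{KST}, a locally finite Borel graph has a Borel maximal independent set and a Borel proper coloring with countably many colors, and finitely many colors suffice if the degree is bounded. We apply this to auxiliary graphs on edges and on cycles. All other choices below are among finitely many objects, and are made Borel by fixing a Borel linear order on the vertices.

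\begin{dfn}
A \textit{rerouting} of a Borel graph $G$ is a Borel map $\varphi$ that assigns to each oriented edge $e=(x,y)$ an element $\varphi(e)\in\Pi(G)$ from $x$ to $y$, with $\varphi(e^{-1})=\varphi(e)^{-1}$. It extends to a homomorphism $\Pi(G)\to\Pi(G)$. We say that $\varphi$ \textit{kills} a closed path $P$ if $\varphi(P)$ is trivial, and that it kills a cycle if it kills a path going once around the cycle. The base point and the direction do not matter.
\end{dfn}

\begin{dfn}
A \textit{complex} is a pair $K=(G,\cC)$, where $G$ is a Borel graph of bounded degree and $\cC$ is a Borel set of cycles of $G$ of bounded length, called \textit{cells}.
\begin{enumerate}
\item $K$ is \textit{almost free} if there is a sequence of reroutings of $G$ such that each cell is killed by all but finitely many of them.
\item $K$ is \textit{taut} if every cell is an induced subgraph of $G$ and the intersection of any two cells is connected or empty.
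\end{enumerate}
\end{dfn}

Let $K$ be taut. A \textit{side} of a cell $D$ is a component of $G-D$ that contains a neighbor of $D$. Let $C\neq D$ be a cell that meets $D$. Since $D$ is induced, $C\cap D$ is an induced subgraph of $C$, and it is connected and different from $C$. Hence $C-D$ is a non-empty arc, and it lies in a single side of $D$. We say that $D$ \textit{separates} two such cells $C_1$ and $C_2$ if $C_1-D$ and $C_2-D$ lie in different sides.

\section{Geodesic cycles}\label{sec3}

\begin{lem}\label{lem:geodesic}
Let $G$ be a Borel graph of bounded degree and let $L\geq1$. There is a taut complex $(G,\cC)$ with the following property: for each closed path $P$ of length at most $L$, there are finitely many cells such that every rerouting that kills them also kills $P$.
\end{lem}

\begin{proof}
Take a Borel coloring $c:EG\to\{1,\dots,m\}$ that is injective on the edges of each ball of radius $L$. Give the edge $e$ the weight $1+2^{-c(e)}$. A simple path or cycle of length $k\leq L$ has weight in $[k,k+1)$, and the fractional part of the weight determines the set of its colors. Thus distinct simple paths of length at most $L$ from a given vertex have distinct weights. It follows that two vertices $x,y$ at distance at most $L$ are joined by a unique lightest path $[x,y]$, whose length is their distance. Subpaths of lightest paths are again lightest.

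Let $\cC$ be the set of cycles $C$ of length at most $L$ such that $[x,y]\subset C$ for all $x,y\in VC$. Such a cycle is induced, because $[x,y]$ is a single edge when $x$ and $y$ are adjacent. The intersection of two of them contains $[x,y]$ whenever it contains $x$ and $y$. So $(G,\cC)$ is taut.

A closed path of length at most $L$ is a product in $\Pi(G)$ of conjugates of cycles of length at most $L$. It therefore suffices to prove the last assertion for such a cycle $C$. We use induction on its weight, which lies in $2^{-m}\mathbb{N}$. If $C\in\cC$, there is nothing to prove. Otherwise some $[x,y]$ with $x,y\in VC$ is not contained in $C$. It has a subpath $Q=[u,v]$ that has no edge in $C$ and meets $C$ exactly in its two endpoints. Let $P_1,P_2$ be the two arcs of $C$ from $u$ to $v$. Since $Q$ is strictly lighter than both, the cycles $P_1\cup Q$ and $P_2\cup Q$ are lighter than $C$, and in particular have length at most $L$. A rerouting $\varphi$ that kills both satisfies $\varphi(P_1)=\varphi(Q)=\varphi(P_2)$, so it kills $C$.
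\end{proof}

The next lemma is the only place where planarity is used. Its conclusion does not refer to an embedding, so embeddings never have to be chosen measurably.

\begin{lem}\label{lem:three}
Let $(G,\cC)$ be a taut complex with $G$ planar. If three distinct cells share an edge, then one of them separates the other two.
\end{lem}

\begin{proof}
Suppose that $C_1,C_2,C_3$ share an edge $e$ and that none of them separates the other two. Then they lie in a finite subgraph $H$ such that, whenever $\{i,j,k\}=\{1,2,3\}$, the arcs $C_j-C_i$ and $C_k-C_i$ are in one component of $H-C_i$. Draw $H$ in the plane. This component lies in one of the two regions bounded by $C_i$. So do the interiors of the edges of $C_j\cup C_k$ that are not in $C_i$, since each has an endpoint outside $C_i$. The other region is therefore a face of the plane graph $C_1\cup C_2\cup C_3$, with boundary $C_i$. This gives three distinct faces with $e$ on their boundary. But an edge of a finite plane graph borders at most two faces \cite[Lemma 4.2.2]{D}.
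\end{proof}

\section{Almost free complexes}\label{sec4}

\subsection{Puncturing}

\begin{lem}\label{lem:puncture}
A complex $(G,\cC)$ in which each edge lies in at most two cells is almost free.
\end{lem}

\begin{proof}
Let $\Delta$ be the Borel graph on $\cC$ in which two cells are adjacent if they share an edge. It has bounded degree. Put $A_0=\cC$, and let $A_n$ be a Borel subset of $A_{n-1}$ that is maximal subject to its members being at $\Delta$-distance more than $n$ from each other. Every cell is within distance $1+2+\dots+n$ of $A_n$, and $A_\infty=\bigcap_nA_n$ contains at most one cell of each component of $\Delta$.

We define reroutings $\varphi_n$. Put $\varphi_n(e)=e$ if $e$ lies in no cell. Cells in different components of $\Delta$ share no edge, so we may treat the components separately.

Suppose first that a component contains a cell of $A_\infty$. The union of its cells is a connected graph, and breadth-first search from the least vertex of that cell gives a spanning tree of it in a Borel way. For each edge $e$ of the union, let $\varphi_n(e)$ be the path in this tree with the same endpoints. Then $\varphi_n$ kills every cell of the component.

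Now consider the components that miss $A_\infty$. Let $h(C)$ be the $\Delta$-distance from $C$ to $A_n$, which is a bounded function of $C$. For each $C\notin A_n$, choose an edge $e_C$ that $C$ shares with a cell of height $h(C)-1$. The edge $e_C$ lies in exactly two cells, and $C$ is the higher one. Hence the edges $e_C$ are distinct, and if $e_D$ lies in a cell $C\neq D$, then $h(D)=h(C)+1$. Put $\varphi_n(e)=e$ for the edges that were not chosen. By downward induction on $h(C)$, define
\[
\varphi_n(e_C)=\varphi_n(Q_C),
\]
where $e_C$ is given either orientation and $Q_C$ is the other arc of $C$ with the same initial and terminal vertices. The right side is already defined, because each chosen edge in $Q_C$ was chosen by a higher cell. Then $\varphi_n$ kills every cell $C\notin A_n$. In these components, each cell is outside $A_n$ for all large $n$.
\end{proof}

\subsection{Cutting}

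Let $K=(G,\cC)$ be a taut complex and let $\cD\subset\cC$ be a Borel set of pairwise vertex-disjoint cells.

\begin{dfn}\label{dfn:cut}
The complex $K'=(G',\cC')$ obtained by \textit{cutting $K$ along $\cD$} is defined as follows.
\begin{enumerate}
\item Replace each $D\in\cD$ by disjoint copies $D_B$, one for each side $B$ of $D$. Write $x_B$ for the copy of $x\in VD$ in $D_B$. Keep all other vertices.
\item Each edge $e$ that lies in no member of $\cD$ has one lift $e'$. If an endpoint $x$ of $e$ lies in some $D\in\cD$, then the other endpoint lies in a side $B$ of $D$, since $D$ is induced, and we replace $x$ by $x_B$.
\item Each cell $C\notin\cD$ has one lift $C'$. For every $D\in\cD$ that meets $C$, we replace $C\cap D$ by its copy in $D_B$, where $B$ is the side of $D$ containing $C-D$. By (ii), $C'$ is a cycle of $G'$.
\end{enumerate}
The cells of $K'$ are the cycles $D_B$ and $C'$. We write $p:G'\to G$ for the natural projection.
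\end{dfn}

A side of $D$ is determined by the finitely many neighbors of $D$ that it contains, so the construction is Borel. It does not increase degrees, and $p$ maps cells isomorphically onto cells.

\begin{exm}
Let $G$ be the product of a $4$-cycle with a bi-infinite line, with all $4$-cycles as cells. Each edge of a cross-section lies in three cells. Cutting along all the cross-sections leaves a disjoint union of cubes, in which each edge lies in two cells.
\end{exm}

\begin{lem}\label{lem:cut}
In the above setting, the following hold.
\begin{enumerate}
\item The map $p$ is injective on each component of $G'$. In particular, $K'$ is taut.
\item If $K'$ is almost free, then so is $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $B$ be a side of $D\in\cD$. An edge of $G'$ at a vertex of $D_B$ either lies in $D_B$ or leads into $p^{-1}(VB)$. An edge that leaves $p^{-1}(VB)$ is the lift of an edge from $B$ to $D$, so it ends in $D_B$. Thus $VD_B\cup p^{-1}(VB)$ is closed under adjacency, and the component of $D_B$ meets no other copy of $D$. This proves injectivity. Each component of $G'$ is therefore isomorphic to a subgraph of $G$, with cells going to cells, so $K'$ is taut.

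(ii) Choose a base vertex and a spanning path in each $D\in\cD$. For $x\in VD$, let $\gamma_x$ be the path from the base vertex to $x$ along the spanning path, and let $\gamma_{x,B}$ be its copy in $D_B$.

Given a rerouting $\varphi'$ of $G'$, we construct a rerouting $\varphi$ of $G$. Let $\psi=p\circ\varphi':\Pi(G')\to\Pi(G)$. We first adjust $\psi$ so that it agrees on the different copies of each $D$. For $v\in VG'$, define a closed path $g(v)$ at $p(v)$ by
\[
g(x_B)=\gamma_x^{-1}\,\psi(\gamma_{x,B}),
\]
and let $g(v)$ be trivial at the remaining vertices. For a path $P$ in $G'$ from $u$ to $v$, put
\[
\theta(P)=g(u)\,\psi(P)\,g(v)^{-1}.
\]
Then $\theta:\Pi(G')\to\Pi(G)$ is a homomorphism, and it is trivial on every closed path killed by $\varphi'$. If $f=(x_B,y_B)$ is an edge of $D_B$ and $\varphi'$ kills $D_B$, then
\begin{equation}\label{eq:agree}
\theta(f)=\gamma_x^{-1}\,\psi\bigl(\gamma_{x,B}\,f\,\gamma_{y,B}^{-1}\bigr)\,\gamma_y=\gamma_x^{-1}\gamma_y,
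\end{equation}
because $\gamma_{x,B}\,f\,\gamma_{y,B}^{-1}$ is a closed path in $D_B$. Now define, for $e=(x,y)$,
\[
\varphi(e)=
\begin{cases}
\gamma_x^{-1}\gamma_y & \text{if $e$ lies in a member of $\cD$,}\\
\theta(e') & \text{otherwise.}
\end{cases}
\]
This rerouting kills every member of $\cD$. Let $C\in\cC\setminus\cD$, and suppose that $\varphi'$ kills $C'$ and the finitely many $D_B$ that meet $C'$. By \eqref{eq:agree}, we have $\varphi(p(f))=\theta(f)$ for every edge $f$ of $C'$, so $\varphi$ kills $C$. Hence the construction turns a sequence of reroutings witnessing that $K'$ is almost free into one for $K$.
\end{proof}

\begin{prop}\label{prop:free}
Every taut complex $K=(G,\cC)$ with $G$ planar is almost free.
\end{prop}

\begin{proof}
Take a Borel coloring of $\cC$ by $1,\dots,m$ in which distinct cells with a common vertex have different colors. Put $K_0=K$, and let $K_i$ be obtained by cutting $K_{i-1}$ along all cells whose image in $K$ has color $i$. By Lemma \ref{lem:cut} (i) and induction, $K_{i-1}$ is taut and its projection to $K$ is injective on components. So these cells are pairwise disjoint, and $K_i$ is well defined.

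We claim that no edge of $K_m$ lies in three cells. Otherwise, the images of this edge and these cells give an edge $e_j$ lying in three distinct cells of $K_j$, for every $j$. By Lemma \ref{lem:three}, one of the three cells in $K_0$ separates the other two. Let $i$ be its color. Call the corresponding cell of $K_{i-1}$ $D$, and call the other two $C_1$ and $C_2$. Their component embeds in $G$, so $C_1-D$ and $C_2-D$ lie in different sides $B_1$ and $B_2$ of $D$. The cell $D$ is cut at step $i$, while $C_1$ and $C_2$ are not. The edge $e_i$ lies in both $C_1'$ and $C_2'$ and projects to the edge $e_{i-1}$ of $D$. By Definition \ref{dfn:cut} (iii), it lies in both $D_{B_1}$ and $D_{B_2}$. These are disjoint, which proves the claim.

Thus $K_m$ is almost free by Lemma \ref{lem:puncture}. Applying Lemma \ref{lem:cut} (ii) $m$ times, we conclude that $K$ is almost free.
\end{proof}

\section{Proof of Theorems}\label{sec5}

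\begin{proof}[Proof of Theorem \ref{thm3}]
The complex given by Lemma \ref{lem:geodesic} is almost free by Proposition \ref{prop:free}. A sequence of reroutings witnessing this eventually kills any finite set of cells, and hence any closed path of length at most $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take a Borel proper coloring of the edges of $G$ by positive integers. Let $s_i$ be the involution of $X$ that swaps the endpoints of each edge of color $i$ and fixes all other points. These involutions generate $\cR_G$. Fix $d,r\geq1$, a finite Borel labeling $\lambda$ and $\varepsilon>0$, and put $s=(s_1,\dots,s_d)$.

Let $G_d$ be the graph on $X$ formed by the edges of color at most $d$. It is planar and has bounded degree. Say that $x\in X$ is \textit{good} for a rerouting of $G_d$ if the rerouting kills all closed paths at $x$ of length at most $r$. There are only finitely many such paths, so in the sequence given by Theorem \ref{thm3}, each $x$ is good for all but finitely many terms. Fix a term $\varphi$ whose good points have measure greater than $1-\varepsilon$.

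Let the group $\Gamma=\langle a_1,\dots,a_d\mid a_1^2,\dots,a_d^2\rangle$ act on $X$ by $x\cdot a_i=x\cdot s_i$. Reading the colors along a path defines a homomorphism $\Pi(G_d)\to\Gamma$, $P\mapsto[P]$, and $x\cdot[P]=y$ whenever $P$ goes from $x$ to $y$. Let $Z$ be the free part of the Bernoulli shift $[0,1]^\Gamma$. The diagonal action of $\Gamma$ on $X\times Z$ is free and pmp. Its orbit relation is treeable, since the Cayley graph of $\Gamma$ is a tree. For $i\leq d$, define
\[
(x,z)\cdot\sigma_i=
\begin{cases}
(x,z)\cdot[\varphi(x,x\cdot s_i)] & \text{if }x\cdot s_i\neq x,\\
(x,z) & \text{otherwise.}
\end{cases}
\]
The map $\sigma_i$ acts as $s_i$ on the first coordinate, and it is an involution because $\varphi(e^{-1})=\varphi(e)^{-1}$. Its graph lies in the orbit relation. So $\sigma=(\sigma_1,\dots,\sigma_d)$ is sofic by Theorem \ref{thmEL}.

Label $(x,z)$ by $\lambda(x)$. We check that if $x$ is good, then the $r$-type of $(x,z)$ under $\sigma$ equals the $r$-type of $x$ under $s$. Let $w$ be a word of length at most $r$. Let $P$ be the path in $G_d$ that $w(s)$ traces from $x$, skipping the letters that fix the current point. Then
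\[
(x,z)\cdot w(\sigma)=(x,z)\cdot[\varphi(P)],
\]
and the first coordinate of this point is $x\cdot w(s)$. Hence the labels agree, and $w(\sigma)$ moves $(x,z)$ if $w(s)$ moves $x$. If $w(s)$ fixes $x$, then $P$ is closed, so $\varphi(P)$ is trivial and $w(\sigma)$ fixes $(x,z)$.

The distributions of $r$-types for $s$ and $\sigma$ are therefore within $\varepsilon$ of each other. A finite model within $\varepsilon$ of $\sigma$ is then within $2\varepsilon$ of $s$. Thus $s$ is sofic for every $d$, and $\cR_G$ is $\mu$-sofic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Attaching independent uniform labels to the vertices realizes a unimodular random planar graph as the component of a $\mu$-random point $x$ in a planar Borel graph $G$ with $\cR_G$ pmp \cite[Example 9.9]{AL}. Take $s_i$ and $G_d$ as in the previous proof, and fix $r$. By local finiteness, the $r$-balls around $x$ in $G$ and in $G_d$ coincide with probability tending to $1$ as $d\to\infty$. The $r$-ball in $G_d$ is determined by the $(2r+1)$-type of $x$ under $(s_1,\dots,s_d)$, and this tuple is sofic. Take a finite model for it, and join each point to its images under the $d$ permutations, discarding loops and repeated edges. The resulting finite graphs approximate the distribution of the $r$-ball of $G$ as closely as we wish.
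\end{proof}

\begin{thebibliography}{CGMT}

\bibitem[AL]{AL} D. Aldous and R. Lyons, \textit{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem[AHNR]{AHNR} O. Angel, T. Hutchcroft, A. Nachmias and G. Ray, \textit{Hyperbolic and parabolic unimodular random maps}, Geom. Funct. Anal. \textbf{28} (2018), 879--942.

\bibitem[BCLV]{BCLV} L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, \textit{The Aldous--Lyons conjecture I: Subgroup tests}, arXiv:2408.00110.

\bibitem[BCV]{BCV} L. Bowen, M. Chapman and T. Vidick, \textit{The Aldous--Lyons conjecture II: Undecidability}, arXiv:2501.00173.

\bibitem[CGMT]{CGMT} C. T. Conley, D. Gaboriau, A. S. Marks and R. D. Tucker-Drob, \textit{One-ended spanning subforests and treeability of groups}, arXiv:2104.07431.

\bibitem[C]{C} L. Cordeiro, \textit{An elementary approach to sofic equivalence relations}, arXiv:1608.05608.

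\bibitem[D]{D} R. Diestel, \textit{Graph Theory}, 5th ed., Graduate Texts in Mathematics 173, Springer, 2017.

\bibitem[EL]{EL} G. Elek and G. Lippner, \textit{Sofic equivalence relations}, J. Funct. Anal. \textbf{258} (2010), 1692--1708.

\bibitem[G]{G} M. Gromov, \textit{Endomorphisms of symbolic algebraic varieties}, J. Eur. Math. Soc. \textbf{1} (1999), 109--197.

\bibitem[Ha]{Ha} M. Hamann, \textit{Generating the cycle space of planar graphs}, arXiv:1411.6392.

\bibitem[HM]{HM} D. Hartvigsen and R. Mardon, \textit{The all-pairs min cut problem and the minimum cycle basis problem on planar graphs}, SIAM J. Discrete Math. \textbf{7} (1994), 403--418.

\bibitem[Ho]{Ho} J. D. Horton, \textit{A polynomial-time algorithm to find the shortest cycle basis of a graph}, SIAM J. Comput. \textbf{16} (1987), 358--366.

\bibitem[I]{I} H. Ishikura, \textit{Tracks on planar complexes and soficity}, arXiv:2606.08279.

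\bibitem[J]{J} H. Jard\'on-S\'anchez, \textit{Applications of tree decompositions and accessibility to treeability of Borel graphs}, arXiv:2308.13087.

\bibitem[KST]{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \textit{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

\bibitem[S]{S} O. Sol\'e-Pi, \textit{Minor-excluded graphs and soficity}, arXiv:2508.06731.

\bibitem[T]{T} \'A. Tim\'ar, \textit{Unimodular random one-ended planar graphs are sofic}, Combin. Probab. Comput. \textbf{32} (2023), 851--858.

\bibitem[W]{W} B. Weiss, \textit{Sofic groups and dynamical systems}, Sankhy\=a Ser. A \textbf{62} (2000), 350--359.

\bibitem[XZ]{XZ} K. Xiang and L. Zou, \textit{Soficity of minor-excluded unimodular random graphs}, arXiv:2612.35228.

\end{thebibliography}

\end{document}
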